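# THE CODIMENSION OF THE LOCALLY NONSOLVABLE PARTIAL DIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Among scalar operators with real coefficients, of order at least two and in at least seven variables, local nonsolvability is shown to have codimension exactly two. The same holds for a class of transversally elliptic operators on Heisenberg groups. Among sums and differences of squares of real vector fields, the nonsolvable operators contain an open set.

## 1. Introduction

Let $P$ be a linear partial differential operator with $C^\infty$ coefficients. We call $P$ locally solvable at $x_0$ when $P\mathcal D'(V)\supset C_0^\infty(V)$ for some neighborhood $V$ of $x_0$. For complex coefficients, Hörmander's bracket condition [9] shows that this fails on an open set of operators. For real principal symbols that condition is void, and operators of principal type are solvable. Failures do occur at multiple characteristics [10],[12],[14],[4]. Müller's general necessary condition at double characteristics [13] does not cover real symbols, since it requires the real and imaginary parts of the Hessian to be independent.

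Christ and Karadzhov [1] expected nonsolvability to be much more exceptional for variable coefficients than for left invariant operators, and posed the problem of measuring how exceptional it is. With Müller [2] they proposed the test class

$$\sum_j X_j^2+i\sum_{j,k}a_{jk}[X_j,X_k],\tag{1.1}$$

where the $X_j$ are real vector fields satisfying the bracket hypothesis and the $a_{jk}$ are real functions. In a planar subclass they found a nonsolvable set of infinite dimension and infinite codimension.

We show that in higher dimensions the codimension is finite, and we compute it. Give families of operators on $\mathbf R^d$ the topology of $C^\infty$ convergence on compact sets, jointly in the variables and parameters. Say that *nonsolvability has codimension two* in a class of operators if both of the following hold.

- For a residual set of one parameter families, every member is locally solvable at every point.
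- There is a nonempty open set of two parameter families, each having a member that fails to be locally solvable at some point.

**Theorem 1.1.** *Let $m\ge2$ and $d\ge7$. In the class of all scalar operators of order at most $m$ on $\mathbf R^d$ with real $C^\infty$ coefficients, nonsolvability has codimension two.*

On the Heisenberg group $\mathbf H^n$ let $X_j=\partial_{x_j}-\frac12y_j\partial_t$ and $Y_j=\partial_{y_j}+\frac12x_j\partial_t$. Consider

$$L=\sum_{j=1}^n(X_j^2+Y_j^2)+iZ,\qquad Z=a\,\partial_t+\sum_j(f_jX_j+g_jY_j),\tag{1.2}$$

where $Z$ is any real smooth vector field. This is exactly the class (1.1) for the fields $\cos x_j\,X_j$, $\sin x_j\,X_j$, $\cos y_j\,Y_j$, $\sin y_j\,Y_j$. Indeed their squares sum to the sublaplacian, and their brackets span every tangent space.

**Theorem 1.2.** *Let $L$ be as in (1.2).*

- *For every $n\ge 1$, $L$ is locally solvable at a point unless $a\in\{\pm n,\pm(n+2),\dots\}$, $da=0$ and $\operatorname{div}Z=0$ there.*
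- *If $n\ge6$, nonsolvability has codimension two in the class (1.2).*

When some of the squares in (1.1) carry a minus sign, no parameters are needed.

**Theorem 1.3.** *Let $n\ge5$ and let $\sigma_1,\dots,\sigma_n\in\{\pm1\}$ be not all equal. There is a nonempty open set of systems $X_1,\dots,X_{2n}$ of real vector fields on $\mathbf R^{n+1}$, satisfying the bracket hypothesis near $0$, with the following property. For each system there is a curve at no point of which*

$$\sum_{j=1}^n\sigma_j(X_j^2+X_{n+j}^2)+i\sum_{j,k}a_{jk}[X_j,X_k]+c\tag{1.3}$$

*is locally solvable, whatever the real functions $a_{jk}$ and the complex function $c$.*

The analogous left invariant operators on $\mathbf H^n$ are solvable for almost all coefficients [14]. So for indefinite operators, giving up symmetry can make nonsolvability more common.

All three theorems rest on one necessary condition. Suppose $P$ has real principal symbol $p$, and let $s$ be the imaginary part of its subprincipal symbol. A *null arc* is an integral curve $\gamma:[r_-,r_+]\to\{p=0\}$ of $H_p$. Let $F(r,r')$ be the linearized flow along it. Define $\operatorname{size}(\gamma)$ to be the least $M\in[2,\infty]$ such that for all $r,r'$,

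$$|r-r'|\le M,\quad|\gamma(r)|\le M,\quad\|F(r,r')\|\le M,\quad|\gamma(r)-\gamma(r')|\ge|r-r'|/M.$$

With $W$ a primitive of $s\circ\gamma$, put

$$\operatorname{depth}(\gamma)=\min\big(W(r_-),W(r_+)\big)-\min W.$$

**Theorem 1.4.** *If $P$ has real principal symbol and is locally solvable at $x_0$, then there are a neighborhood $V$ of $x_0$ and a constant $A$ such that every null arc lying over $V$ satisfies*

$$\operatorname{depth}(\gamma)\le A\log\operatorname{size}(\gamma).$$

No hypothesis is made on the multiple characteristics. For Kannai's operator $-\partial_t-t\partial_x^2$ [10], the arc $x=t=0$, $\xi=1$, $|\tau|\le R$ has size $O(R)$ and depth $R^2/2$.

The closest earlier results are those of Dencker [4],[5], extending Mendoza and Uhlmann [12]. The comparison of $\int s$ with a logarithm appears there. Dencker assumes that the bicharacteristics converge as smooth curves, with curvature bounds along a Lagrangian. The arcs used below have length and curvature tending to infinity.

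Here is why the answer is two. One parameter creates a double characteristic, and a second makes $s$ vanish there. Further equations must hold before a deep arc exists. But near an elliptic double characteristic the bicharacteristics wind around tori, and the radii of these tori are free variables. In high dimensions the further equations can be solved by choosing the torus, so they impose no further equations on the operator. In [2] the corresponding equations all fall on the coefficients.

We do not claim that the dimension bounds are optimal, and we do not determine the codimension on $\mathbf H^1$. The nonsolvable examples in Theorem 1.2 make use of the horizontal part of $Z$.

## 2. Solvability and long bicharacteristics

The symbol $\|\cdot\|$ denotes the $L^2$ norm. Write $a^w$ for the Weyl quantization $a^w(x,hD)$, and $\operatorname{Op}(a)$ when $h=1$. Set

$$\|u\|_N=\sum_{|\alpha|+|\beta|\le N}\|x^\alpha(hD)^\beta u\|,$$

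and let $|u|_N$ be the same norm with $h=1$. Let $\Gamma^m$ be the space of smooth functions of $\rho\in\mathbf R^{2d}$ whose derivatives of all orders are $O(\langle\rho\rangle^m)$. Size and depth make sense for any pair $(q,s)$ of real functions in place of $(p,s)$.

**Proposition 2.1.** *Let $q,s\in\Gamma^m$ be real. Let $q_1=q_1(\rho;h)$ be bounded in $\Gamma^m$, with $\operatorname{Im}q_1=-s+O(h^{1/2}\langle\rho\rangle^m)$. Put $Q=(q+hq_1)^w$, and fix $\chi\in\Gamma^0$ and $N$. For every sufficiently large $\kappa$ there is $A$ with the following property.*

*Suppose that $\gamma$ is a null arc of $q$ near which $\chi=1$, that $M\ge\operatorname{size}(\gamma)$, and that $\operatorname{depth}(\gamma)\ge A\log M$. Then for $h=M^{-\kappa}$ there exists $u\in\mathcal S$ with*

$$\|u\|\ge h,\qquad\|u\|_N\le h^{-1},\qquad\|Qu\|_N+\|u-\chi^wu\|_N\le h^N.\tag{2.1}$$

We propagate a coherent state as in [3] and integrate it in time as in [15], keeping every constant polynomial in $M$.

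*Proof.* Constants $C$ are independent of $\gamma,M,\kappa$. Since $M\ge2$, constant factors can be absorbed into $M^C$. Normalize so that $\min W=W(0)=0$. Write $\gamma(r)=(x(r),\xi(r))$ and $\ell_r=dq(\gamma(r))$, and define unitary operators

$$E_r\varphi(y)=h^{-d/4}\exp\frac ih\Big(\int_0^r\xi\cdot dx+\xi(r)\cdot(y-x(r))\Big)\,\varphi\Big(\frac{y-x(r)}{h^{1/2}}\Big).$$

Then $a^wE_r=E_r\operatorname{Op}\big(a(\gamma(r)+h^{1/2}\,\cdot)\big)$, and Hamilton's equations give

$$\partial_rE_r=-ih^{-1/2}E_r\operatorname{Op}(\ell_r).\tag{2.2}$$

Let $J=2N$. Since $q\circ\gamma=0$, Taylor's formula yields

$$E_r^*(hD_r+Q)E_r=h\Big(D_r+q_1(\gamma(r))+\sum_{l=0}^Jh^{l/2}\operatorname{Op}(k_l)+h^{(J+1)/2}\operatorname{Op}(R)\Big).$$

Here $k_0$ is the quadratic Taylor term of $q$ at $\gamma(r)$. For $l\ge1$, $k_l$ is the sum of the terms of degree $l+2$ of $q$ and of degree $l$ of $q_1$. Each seminorm of $k_l$ and of $R$ in $\Gamma^{m+J+3}$ is at most $M^C$.

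Let $g(y)=\pi^{-d/4}e^{-|y|^2/2}$, and solve successively

$$(D_r+\operatorname{Op}(k_0))\varphi_j=-\sum_{l=1}^j\operatorname{Op}(k_l)\varphi_{j-l},\qquad\varphi_0(0)=g,\quad\varphi_j(0)=0\ \ (j\ge1).$$

The propagator of $\operatorname{Op}(k_0)$ is unitary, and conjugation by it transforms linear symbols by the matrix $F(r,r')$. Its norm with respect to $|\cdot|_k$ is therefore $O(M^k)$. By Duhamel's formula and induction, $|\varphi_j(r)|_k\le M^{C}$ with $C=C(j,k)$.

Set

$$c(r)=\exp\Big(-i\int_0^rq_1\circ\gamma\Big),\qquad\varphi=c\sum_{j=0}^Jh^{j/2}\varphi_j,\qquad u=\int_{r_-}^{r_+}E_r\varphi(r)\,dr.$$

For large $\kappa$ we have $|c(r)|\le2e^{-W(r)}\le2$. Also $\|E_r\psi\|_N\le M^C|\psi|_N$ for all $\psi$. Thus $\|u\|_N\le M^C$. Integrating the $r$ derivative leaves only endpoint terms, so

$$\|Qu\|_N\le M^Ch^{N+1}+M^{C-A}.$$

The Taylor series of $1-\chi$ vanishes along $\gamma$, so $\|u-\chi^wu\|_N\le M^Ch^{N+1}$. Taking first $\kappa$ and then $A$ large gives the upper bounds in (2.1).

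For the lower bound, write

$$\langle u,E_0g\rangle=\int\langle\varphi(r),g_r\rangle\,dr,\qquad g_r=E_r^*E_0g.$$

Up to a phase, $g_r$ is the phase space translate of $g$ by $h^{-1/2}(\gamma(0)-\gamma(r))$. When $|r|\ge h^{2/5}$, this vector has length at least $h^{-1/10}/M$. The Schwartz bounds on $\varphi$ show that such $r$ contribute at most $M^Ch$.

When $|r|\le h^{2/5}$, we have $\|\varphi(r)-g\|\le M^Ch^{2/5}$. Put $\tilde g_r=\exp(irh^{-1/2}\operatorname{Op}(\ell_0))g$. By (2.2) and Duhamel's formula,

$$\|g_r-\tilde g_r\|\le M^Ch^{-1/2}r^2(1+h^{-1/2}|r|)\le M^Ch^{1/5}.$$

Moreover $\langle g,\tilde g_r\rangle=\exp(-r^2|\ell_0|^2/4h)$. Finally $|r_\pm|\ge M^{-C}$, since the depth is at least $1$ and $|s|\le M^C$ on $\gamma$. Altogether

$$\|u\|\ge M^{-C}h^{1/2}-M^Ch^{3/5}\ge h$$

for large $\kappa$. □

*Proof of Theorem 1.4.* By [9, Lemma 6.1.2], solvability at $x_0$ implies that for some $k$ and $C$,

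$$\|f\|^2\le C\|f\|_{H^k}\|P^*f\|_{H^k}\tag{2.3}$$

for all test functions $f$ supported in a fixed neighborhood of $x_0$. Choose $\chi(x)$ supported there and equal to $1$ on a smaller neighborhood $V$.

Let $m$ be the order of $P$. After cutting off the coefficients away from $\operatorname{supp}\chi$, Proposition 2.1 applies to $Q=h^mP^*$. Take $N=2k+m+4$. An arc violating the conclusion gives $f=\chi u$ with

$$\|f\|\ge h/2,\qquad\|f\|_{H^k}\le Ch^{-k-1},\qquad\|P^*f\|_{H^k}\le Ch^{N-k-m}.$$

Then (2.3) reads $h^2\le Ch^3$. Since $h\le2^{-\kappa}$, this is false for large $\kappa$. □

Call $(q,s)$ *obstructed at $\rho_0$* if every neighborhood of $\rho_0$ contains null arcs $\gamma_\varepsilon$, for all small $\varepsilon>0$, satisfying

$$\operatorname{size}(\gamma_\varepsilon)\le\varepsilon^{-C},\qquad\operatorname{depth}(\gamma_\varepsilon)\ge\varepsilon^{-c}$$

for some $c,C>0$. By Theorem 1.4, if $(p,s)$ is obstructed at a point over $x_0$, then $P$ is not locally solvable at $x_0$.

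**Lemma 2.2.** *Being obstructed is invariant under local canonical transformations, and under replacing $(q,s)$ by $(eq,es)$ with $e>0$ smooth.*

*Proof.* A canonical transformation preserves depth and changes size by a bounded factor.

Passing to $p=eq$ reparametrizes null arcs at a bounded rate and preserves depth. Only the linearized flow needs attention. Its equation is

$$\dot\zeta=eH_q'\zeta+de(\zeta)H_q+dq(\zeta)H_e,$$

and $e\,dq(\zeta)=dp(\zeta)$ is constant. Let $\zeta_1$ solve $\dot\zeta_1=eH_q'\zeta_1+dq(\zeta)H_e$ with the same initial value. Duhamel's formula bounds $\zeta_1$ polynomially in the original size. Substitution shows that $\zeta=\zeta_1+\lambda H_p$, where $\dot\lambda=de(\zeta_1)/e$ and $\lambda$ vanishes initially. Hence $\zeta$ is polynomially bounded too. □

## 3. Normal forms and slow arcs

On the region $\tau>0$ of $T^*\mathbf R^{n+1}=\{(x,t,\xi,\tau)\}$, the functions

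$$w_j=(\tau^{1/2}x_j,\ \tau^{-1/2}\xi_j),\qquad\theta=t+\frac{x\cdot\xi}{2\tau},\qquad\tau\tag{3.1}$$

are canonical coordinates. Put $\eta=\xi/\tau$, $z_j=\tau^{-1/2}w_j=(x_j,\eta_j)$ and $I_j=|z_j|^2/2$. Let $\rho_0$ be the point $w=0$, $\theta=0$, $\tau=1$.

For functions $b,f$ of $(z,\theta)$, with $\mathcal E=z\cdot\partial_z$,

$$H_{\tau b}f=\{b,f\}_z+(b-\tfrac12\mathcal Eb)f_\theta+\tfrac12b_\theta\,\mathcal Ef,\qquad H_{\tau b}\tau=-\tau b_\theta.\tag{3.2}$$

Give $z$ weight $1$ and $\theta$ weight $2$. Write $O_l$ for a smooth function whose Taylor series at $0$ has only terms of weight at least $l$.

Fix $K=203$. Throughout this section $q=\tau b(z,\theta)$ and $s=s(z,\theta)$ are real, and

$$b=\omega\cdot I+O_3,\qquad k\cdot\omega\ne0\ \text{ for all }k\in\mathbf Z^n\text{ with }0<\textstyle\sum|k_j|\le K.\tag{3.3}$$

The next lemma is Birkhoff's normal form in a homogeneous setting.

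**Lemma 3.1.** *After a homogeneous canonical transformation fixing $\rho_0$,*

$$q=\tau\big(B(I,\theta)+O_{K+1}\big),\qquad s=S(I,\theta)+H_qf+O_{K+1},$$

*where $B$, $S$ and $f(z,\theta)$ are polynomials of weight at most $K$. The coefficients of $B$ and $S$ are smooth functions of $\omega$ and of the Taylor coefficients of $b,s$ of weight at most $K$.*

*Proof.* By (3.2), $\mathcal R=H_{\tau\omega\cdot I}$ rotates each $z_j$ with frequency $\omega_j$ and fixes $\theta$. By (3.3), a polynomial of weight $l\le K$ is uniquely the sum of its average over the rotations of the $z_j$ and a term $\mathcal Rg$, where $g$ has weight $l$ and average zero. The average is a polynomial in $(I,\theta)$.

For $l=3,\dots,K$ in turn, decompose the part of $b$ of weight $l$ in this way. The field $H_{\tau g}$ vanishes at $\rho_0$ and raises weights by $l-2$. Its time one map changes $b$ by $-\mathcal Rg+O_{l+1}$. This produces $B$.

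Next, $H_qg=\mathcal Rg+O_{l+1}$ when $g$ has weight $l$. So subtracting such terms from the transformed $s$, for $l=1,\dots,K$, produces $S$. Every step is rational in $\omega$ and polynomial in the other coefficients. □

**Remark 3.2.** Let $(\tilde q,\tilde s)$ be a homogeneous pair close to $(q,s)$, and suppose $d\tilde q=0$ on a ray close to that of $\rho_0$. An affine change of $(x,t)$ near the identity moves this ray to that of $\rho_0$. The numbers $\pm i\omega_j$ are distinct, so a linear symplectic change of $w$ near the identity then restores (3.3), with nearby frequencies. Thus $(\tilde q,\tilde s)$ has a normal form close to $(B,S)$.

We consider two conditions on the normal form. In both, $\nu_0$ denotes a vector in $(0,\infty)^n$.

**Condition (I).** $S(0,0)=0$ and $\mu=\frac12B_{\theta\theta}(0,0)\ne0$. Let $\theta_*(I)$ be the critical point of $B(I,\cdot)$ near $0$, and expand in homogeneous polynomials

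$$B(I,\theta_*(I))\sim\sum_{k\ge1}V_k(I),\qquad S(I,\theta_*(I))\sim\sum_{k\ge1}S_k(I).$$

At some $\nu_0$, the functions $V_1,V_2,V_3,V_4,S_1$ vanish and have independent differentials, while $S_2(\nu_0)\ne0$.

**Condition (II).** With $B_2$ a quadratic form,

$$B=\omega(\theta)\cdot I+B_2(I)+O(|\theta||I|^2+|I|^3),\qquad S=\beta(\theta)\cdot I+O(|I|^2).$$

The vectors $\omega(0),\omega'(0),\omega''(0),\beta(0)$ are independent and orthogonal to some $\nu_0$ for which $B_2(\nu_0)\,\beta'(0)\cdot\nu_0<0$.

By the implicit function theorem, (I) is open among normal forms with $S(0,0)=0$. Likewise (II) is open among those with $B(0,\theta)\equiv S(0,\theta)\equiv0$.

**Proposition 3.3.** *If (I) or (II) holds, then $(q,s)$ is obstructed at $\rho_0$.*

*Proof.* We first treat $(q_0,S)$, where $q_0=\tau B$. The actions $\tau I_j$ are conserved by $H_{q_0}$. Fix them by $\tau I=\varepsilon\nu$, with $\nu=\nu_0+O(\varepsilon)$ to be chosen. Put $v=\varepsilon/\tau$ and $G(\theta,v)=B(v\nu,\theta)$. On $G=0$ the motion is

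$$\dot\theta=-vG_v,\qquad\dot v=vG_\theta.$$

*Arcs under (I).* Choose $\nu$ so that

$$V_1(\nu)=-\mu\varepsilon^{7/2},\qquad V_2(\nu)=V_3(\nu)=V_4(\nu)=0,\qquad S_1(\nu)=-\varepsilon S_2(\nu_0).$$

Fix a small $\delta>0$ and let $|v-\varepsilon|\le\delta\varepsilon$. For $\theta=O(\varepsilon)$,

$$G=-\mu v\varepsilon^{7/2}+O(\varepsilon^5)+(\mu+O(\varepsilon))\,(\theta-\theta_*(v\nu))^2.$$

So $G=0$ has two branches,

$$\theta-\theta_*=\pm(v\varepsilon^{7/2})^{1/2}(1+o(1)).$$

On them $G_\theta=2\mu(\theta-\theta_*)(1+o(1))$. Select the branch on which $S_2(\nu_0)\dot v>0$. Then $|\dot\tau|\asymp\varepsilon^{9/4}$, and the arc lasts a time comparable to $\varepsilon^{-9/4}$. Along it

$$S=S_2(\nu_0)\,v(v-\varepsilon)+O(\varepsilon^{9/4}).$$

The main term passes from negative to positive values, so the depth is at least $c_\delta\varepsilon^{-1/4}$.

*Arcs under (II).* Put $c_0=B_2(\nu_0)$. Take $\nu=\nu_0+\varepsilon\nu_1$ with $\omega(0)\cdot\nu_1=-c_0$. For $v\asymp\varepsilon$ and $|\theta|\le\varepsilon^{2/5}$,

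$$G/v=c_0(v-\varepsilon)+O(\varepsilon^{6/5}),\qquad\partial_v(G/v)=c_0+o(1).$$

So $G=0$ is a graph $v=\varepsilon+O(\varepsilon^{6/5})$ over this interval of $\theta$. On it $\dot\theta=-c_0\varepsilon^2(1+o(1))$, and the arc lasts a time comparable to $\varepsilon^{-8/5}$. Along it

$$S=v\big(\theta\,\beta'(0)\cdot\nu_0+O(\varepsilon^{4/5})\big).$$

By the sign condition in (II), the depth is at least $c\,\varepsilon^{-1/5}$.

*The linearized flow.* In both cases the duration is at most $\varepsilon^{-3}$, and one of $\theta,\tau$ is monotone with speed at least $\varepsilon^3$. Also $|z_j|\asymp\varepsilon^{1/2}$ and $|\theta|\le\varepsilon^{2/5}$. For small $\delta$ and $\varepsilon$, the arc lies in any prescribed neighborhood of $\rho_0$.

For fixed actions, $(\theta,\tau)$ follows a planar Hamiltonian field $Y$ with bounded derivatives and $\varepsilon^3\le|Y|\le C$. Write a solution of its variational equation as $\alpha_1Y+\alpha_2Y^\perp/|Y|^2$. Since $Y$ is itself a solution and the flow preserves area, $\alpha_2$ is constant and $\dot\alpha_1=O(|\alpha_2||Y|^{-2})$. The planar propagator is therefore $O(\varepsilon^{-9})$.

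A variation of the actions is constant in time and enters as a bounded forcing term, which gives $O(\varepsilon^{-12})$. The variations of the angles are found by one more integration, which gives $O(\varepsilon^{-15})$. Passing between action-angle variables and $w$ costs $O(\varepsilon^{-1/2})$ each way. Hence the full linearized flow is $O(\varepsilon^{-16})$.

*The remainder.* Derivatives of $q-q_0$ of order at most two have weight at least $K-3=200$. They are thus $O(\varepsilon^{40})$ within distance $\varepsilon$ of the arc. Since $|dq_0|\ge\varepsilon^3$, there is a zero of $q$ within $O(\varepsilon^{37})$ of the initial point. Follow $H_q$ from this zero, and let $e(r)$ be its difference from the old arc. Duhamel's formula gives

$$\sup|e|\le C\varepsilon^{21}+C\varepsilon^{-19}\sup|e|^2.$$

By continuity $|e|=O(\varepsilon^{21})$ throughout.

The coefficients of the two variational equations then differ by $O(\varepsilon^{21})$. Since $\varepsilon^{-19}\varepsilon^{21}\to0$, the new linearized flow is also $O(\varepsilon^{-16})$. The monotone coordinate keeps speed at least $\varepsilon^3/2$. So the new arc has size $O(\varepsilon^{-16})$.

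Finally, $H_qf$ has a bounded primitive along the new arc. So the primitive of $s$ there differs by $O(1)$ from the primitive of $S$ on the old arc. The depth is at least $\varepsilon^{-1/6}$ for small $\varepsilon$. □

## 4. Nonsolvability

**Lemma 4.1.** *Let $n\ge6$. There are $\omega$, $\mu\ne0$, and even polynomials $U_j=O(x_j^4)$ and $F_j=O(x_j^2)$ such that*

$$b=\mu t^2+\sum_j\big(\tfrac12\omega_j(x_j^2+\eta_j^2)+U_j(x_j)\big),\qquad s=\sum_jF_j(x_j)\tag{4.1}$$

*satisfy (3.3) and (I).*

*Proof.* Choose $\omega$ as in (3.3) with entries of both signs, and $\nu_0\in(0,\infty)^n$ orthogonal to it.

First let $\mu=0$. Then nothing depends on $\theta$, and the procedure of Lemma 3.1 acts on each $z_j$ separately. It gives

$$B^0=\sum_{j,k}e_{jk}I_j^k,\qquad S^0=\sum_{j,k}\beta_{jk}I_j^k,\qquad e_{j1}=\omega_j.$$

For $k\ge2$, $e_{jk}$ is a nonzero multiple of the coefficient of $x_j^{2k}$ in $U_j$, plus a function of earlier coefficients. The same relation holds between $\beta_{jk}$ and $F_j$. We may therefore prescribe $e_{j2},e_{j3},e_{j4},\beta_{j1},\beta_{j2}$ freely.

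Arrange that the five vectors $(e_{jk}\nu_{0j}^k)_j$, $1\le k\le4$, and $(\beta_{j1}\nu_{0j})_j$ are independent and that each has sum zero. This is possible since $n-1\ge5$. Arrange also that $\sum_j\beta_{j2}\nu_{0j}^2\ne0$. The homogeneous parts of $B^0,S^0$ then satisfy the requirements that (I) places on $V_k,S_k$.

For general $\mu$ we have $B=B^0+\mu\tilde B$ and $S=S^0+\mu\tilde S$, with $\tilde B,\tilde S$ smooth in $\mu$. There are no terms of weight $3$, so $\tilde B_\theta(0,0)=0$ and $\tilde B_{\theta\theta}(0,0)=2$. Hence $\theta_*$, which solves $\tilde B_\theta=0$, is smooth up to $\mu=0$. It follows that $V_k,S_k$ tend to the homogeneous parts of $B^0,S^0$ as $\mu\to0$. So (I) holds for small $\mu\ne0$. □

*Two parameter families in Theorem 1.1.* Let $n=d-1$. An operator $P$ of order $m$ with real coefficients has Weyl symbol $i^m(p+is_P+\cdots)$, with $p$ and $s_P$ real. With $b,s$ as in (4.1), let $P_\lambda$ have Weyl symbol

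$$i^m\big(\tau^m(b+\lambda_1)+i\tau^{m-1}(s+\lambda_2)\big),\qquad\lambda\in\mathbf R^2.$$

Since $m\ge2$, this is a differential operator with real coefficients.

Consider any nearby family, and put $\tilde b=p/\tau^m$ and $\tilde s=s_P/\tau^{m-1}$. The critical point $0$ of $b$ is nondegenerate. So for small $\lambda$ the function $\tilde b$ has a unique critical point near $0$. The values of $(\tilde b,\tilde s)$ there define a map of $\lambda$ that is $C^1$ close to the identity, and which therefore vanishes at some small $\lambda$.

For that member of the family, Remark 3.2 and the openness of (I) show that Proposition 3.3 applies to $(\tau\tilde b,\tilde s)$. By Lemma 2.2, $(p,s_P)$ is obstructed. So this member is not locally solvable at the corresponding point. □

*Proof of Theorem 1.3.* A real vector field $X$ has Weyl symbol $i\hat X-\frac12\operatorname{div}X$, where $\hat X$ is its pairing with the covector. Put $\sigma_{n+j}=\sigma_j$. The negative of (1.3) has

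$$p=\sum_{j=1}^{2n}\sigma_j\hat X_j^2,\qquad s_P=\sum_{j=1}^{2n}\sigma_j(\operatorname{div}X_j)\hat X_j,$$

independently of $a_{jk}$ and $c$. Put $b=p/\tau^2$ and $s=s_P/\tau$.

Start with the fields

$$X_j=f_j(t)\partial_{x_j},\qquad X_{n+j}=(f_j(t)x_j+c_jx_j^3)\partial_t+g_j(t)x_j^2\partial_{x_j},$$

where $f_j>0$. Together with their brackets they span at $0$. We have

$$b=\sum_j2\sigma_jf_j(\theta)^2I_j+O(|z|^4),\qquad s=\sum_j\sigma_jf_j(f_j'+2g_j)(\theta)\,x_j^2+O(|z|^4).$$

The canonical transformations in Lemma 3.1 thus have generators that are $O(|z|^4)$, and do not affect the displayed terms. The averages of $x_j^2$ and $x_j^4$ are $I_j$ and $\frac32I_j^2$, and terms odd in $\eta$ have average zero. So, up to the order retained,

$$\omega_j=2\sigma_jf_j^2,\qquad\beta_j=\sigma_jf_j(f_j'+2g_j),\qquad B_2=3\sum_j\sigma_jf_j(0)c_jI_j^2.$$

Choose $\omega(0)$ as in (3.3) with signs $\sigma_j$, and $\nu_0\in(0,\infty)^n$ orthogonal to it. The vectors $\omega'(0),\omega''(0),\beta(0),\beta'(0)$ and the number $B_2(\nu_0)$ are then arbitrary. Since $n-1\ge4$, we can satisfy (II).

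For any nearby system, the equations $\hat X_j=0$ define a curve of rays close to the axis $z=0$. Along it $b$, $db$ and $s$ vanish. Apply Remark 3.2 at any point of this curve near the origin.

In the normal form coordinates the curve is tangent to the $\theta$ axis. On it, $\partial_zb=0$ gives $z=O(|\theta|^{K/2})$. Since $H_qf$ also vanishes there, $B(0,\theta)$ and $S(0,\theta)$ are $O(|\theta|^{(K+1)/2})$. Being polynomials of degree at most $K/2$, they vanish identically.

Thus (II) holds by openness. Proposition 3.3, Lemma 2.2 and Theorem 1.4 finish the proof. □

## 5. One parameter families

Let $P$ have order $m$ and real principal symbol $p$, and let $s$ be as in Theorem 1.4. Call a characteristic ray over $x_0$ *trapped* if its bicharacteristic stays over $x_0$. The following proposition combines standard commutator estimates. The one at radial points goes back to Melrose [11].

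**Proposition 5.1.** *Suppose only finitely many rays over $x_0$ are trapped, and at each of them $dp\ne0$ or $s\ne0$. Then $P$ is locally solvable at $x_0$.*

*Proof.* The trapped rays form a finite set invariant under the flow. So at the unit covector of each, $H_p=c\,\xi\cdot\partial_\xi$ with $(c,s)\ne(0,0)$. Choose $\sigma\ge1$ so that, with $k=2\sigma-m+1$, we have $kc/2-s\ne0$ at all of them.

Let $u$ be a test function supported close to $x_0$. At each untrapped ray over $x_0$ there is an operator $\Psi$ of order zero, elliptic on that ray, with

$$\|\Psi u\|_{H^\sigma}\le C\|P^*u\|_{H^{\sigma-m+1}}+C\|u\|.\tag{5.1}$$

If $p\ne0$ on the ray, this is the elliptic estimate. Otherwise it is the estimate for propagation of singularities [6, Appendix E], along a segment of bicharacteristic ending over a point near which $u$ vanishes.

At a trapped ray, let $\phi$ be a conic cutoff equal to $1$ near that ray and to $0$ near the other trapped rays. Let $G$ be symmetric with principal symbol $g=\phi^2|\xi|^k$. Then $\operatorname{Im}\langle P^*u,Gu\rangle$ is the quadratic form of an operator of order $2\sigma$ with principal symbol $\frac12H_pg-sg$. This symbol does not vanish on the ray. Gårding's inequality gives

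$$\|\Psi u\|_{H^\sigma}^2\le C\big(\|P^*u\|_{H^{\sigma-m+1}}\|u\|_{H^\sigma}+\|\Psi'u\|_{H^\sigma}^2+\|u\|_{H^{\sigma-1/2}}^2\big),$$

with $\Psi$ elliptic on the ray and $\Psi'$ microsupported away from all trapped rays.

The term containing $\Psi'$ is controlled by (5.1). Summing over a finite cover of the sphere over $x_0$, we obtain

$$\|u\|_{H^\sigma}\le C\|P^*u\|_{H^{\sigma-m+1}}+C\|u\|_{H^{\sigma-1/2}}.$$

The last term is absorbed when the support is small enough. The Hahn–Banach theorem then gives solvability. □

*Completion of the proof of Theorem 1.1.* By Thom's transversality theorem [8], a residual set of one parameter families avoids any given semialgebraic set of $1$-jets of $(p,s)$ of codimension greater than $d+1$. We exclude two such sets.

For fixed $\xi\ne0$, the equations $dp=0$, $s=0$ are $2d+1$ independent conditions. Letting the direction of $\xi$ vary leaves codimension at least $d+2$.

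At a trapped ray $\dot x=\ddot x=0$, so

$$p_\xi=0,\qquad p_{\xi\xi}\,p_x=0.\tag{5.2}$$

We estimate the codimension of the jets for which (5.2) holds at two independent covectors. By a linear change of variables, take these to be the first two coordinate vectors. Write $\bar\xi=(\xi_3,\dots,\xi_d)$.

The equations $p_\xi=0$ impose at least $2d-1$ conditions. They involve only coefficients of $p(x_0,\cdot)$ of degree at most one in $\bar\xi$.

Let $v,v'\in\mathbf R^{d-2}$ consist of the last $d-2$ components of $p_x$ at the two covectors. These are free variables. For a symmetric matrix $E$, adding $\frac12(\xi_1+\xi_2)^{m-2}\langle E\bar\xi,\bar\xi\rangle$ to $p$ preserves $v,v'$ and the preceding conditions. It adds $(Ev,Ev')$ to the last $d-2$ components of the two vectors $p_{\xi\xi}p_x$. There are three cases.

| Rank of $(v,v')$ | Codimension of this rank condition | Rank of $E\mapsto(Ev,Ev')$ |
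|---|---|---|
| $2$ | $0$ | $2d-5$ |
| $1$ | $d-3$ | $d-2$ |
| $0$ | $2d-4$ | $0$ |

Each case gives at least $2d-5$ further conditions. Letting the two directions vary leaves codimension at least

$$(2d-1)+(2d-5)-2(d-1)=2d-4>d+1.$$

So for a residual set of families, every member has at most two trapped rays over each point, and $dp$ and $s$ have no common zero. Proposition 5.1, applied to $i^{-m}P$, gives solvability everywhere. □

## 6. The case of the Heisenberg group

Let $L$ be as in (1.2). Then $L^*=L_{\mathrm{sym}}+\frac i2\operatorname{div}Z$, with $L_{\mathrm{sym}}$ symmetric. The characteristic set has two components $\Sigma_\pm$, according to the sign of $\tau$.

*Proof of the first assertion of Theorem 1.2.* Let $u$ be supported near the point in question, and let $a_0$ be the value of $a$ there. It suffices to bound $u$ by $L^*u$ in Sobolev norms.

Suppose $a_0\notin\{\pm n,\pm(n+2),\dots\}$. The estimate of Folland and Stein [7] bounds the $L^2$ norms of $\partial_tu$ and of all second horizontal derivatives of $u$ by

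$$C\Big\|\Big(\sum(X_j^2+Y_j^2)+ia_0\partial_t\Big)u\Big\|.$$

The other terms of $L^*$ are absorbed when the support is small, so $\|u\|\le C\|L^*u\|$.

If $\operatorname{div}Z\ne0$ at the point, the same bound follows from

$$2\operatorname{Im}\langle L^*u,u\rangle=\int(\operatorname{div}Z)|u|^2.$$

Suppose finally that $\operatorname{div}Z=0$ and $da\ne0$ at the point. Choose a real right invariant field $R$ with $Ra=1$ there. It commutes with $X_j$, $Y_j$ and $\partial_t$. Let $G$ be symmetric of order one and microlocally equal to $\pm R/i$ near $\Sigma_\pm$. Then $2\operatorname{Im}\langle L^*u,Gu\rangle$ is the quadratic form of

$$\tfrac1i[G,L_{\mathrm{sym}}]+\operatorname{Re}\big(G\circ\operatorname{div}Z\big).$$

This operator has order two. Near $\Sigma_\pm$ it has order one, and its principal symbol equals $|\tau|$ on $\Sigma_\pm$ over the point. Away from $\Sigma_\pm$, $L^*$ is elliptic. Gårding's inequality and the elliptic estimate give

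$$\|u\|_{H^{1/2}}\le C\|L^*u\|_{H^{1/2}}+C\|u\|,$$

and the last term is absorbed. □

The exceptional conditions are $2n+3$ independent equations on the $1$-jet of $Z$. A one parameter family involves $2n+2$ variables. By transversality, a residual set of such families consists of everywhere solvable operators.

For nonsolvability we pass to the lowest transversal eigenfunction. This is a Grushin reduction as in Sjöstrand [16], and a version with parameters of the eigenvalue recursion in [2]. Identify $(x,y,t)\in\mathbf H^n$ with the variables $(z,\theta)$ of Section 3.

**Lemma 6.1.** *Suppose $a(0)=-n$, and that the pair*

$$q=\tau(n+a),\qquad s=\tfrac12\operatorname{div}Z$$

*is obstructed at $\rho_0$. Then $L$ is not locally solvable at $0$.*

*Proof.* Let $\xi,\xi',\tau$ be dual to $x,y,t$. For $\tau>0$, put

$$\zeta_j=\tau^{-1/2}\big(\xi'_j+\tfrac12\tau x_j,\ \xi_j-\tfrac12\tau y_j\big),\qquad w_j=\tau^{-1/2}\big(\tfrac12\tau x_j-\xi'_j,\ \xi_j+\tfrac12\tau y_j\big),$$

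and $\theta=t+(x\cdot\xi+y\cdot\xi')/2\tau$. Together with $\tau$ these are canonical coordinates, being a linear symplectic change of those in (3.1). The principal symbol of $-L$ is $\tau|\zeta|^2$. On $\Sigma_+=\{\zeta=0\}$ we have $\tau^{-1/2}w_j=(x_j,y_j)$ and $\theta=t$. Write $\rho=(w,\theta,\tau)$.

Near $(0,\rho_0)$, quantize this change of coordinates by a unitary semiclassical Fourier integral operator $U$ [17, Chapter 11]. We take $U$ to be the quantization of an affine symplectic map composed with the propagator of a real Weyl symbol. Conjugation by $U$ then preserves reality of Weyl symbols and transports them up to a series in $h^2$, since the Moyal bracket is even in $h$.

Thus $\tilde L=-hU^*L^*U$ has microlocal symbol

$$h^{-1}\tau|\zeta|^2+l_1+hl_2+h^2l_3+\cdots.$$

Here $l_1$ is real, and at $\zeta=0$ we have $l_1=\tau a$ and $\operatorname{Im}l_2=-s$.

Rescale $\zeta$ by $h^{1/2}$, expand in Taylor series, and quantize in $\zeta$. This gives an operator valued symbol

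$$\tilde L\sim\sum_{j\ge0}h^{j/2}L_j(\rho).$$

Each $L_j(\rho)$ is a differential operator on $\mathbf R^n$ with polynomial coefficients and parity $(-1)^j$. The operators $L_1$ and $L_2+is$ are symmetric, and $L_0=\tau(\operatorname{Op}(|\zeta|^2)+a)$. The Gaussian $g$ satisfies $L_0g=qg$. For $\rho$ near $\rho_0$, $L_0$ is invertible on the span of the other Hermite functions.

We solve the formal equation

$$\tilde L\,\#\sum_jh^{j/2}e_j(\rho)=\Big(\sum_jh^{j/2}\lambda_j(\rho)\Big)g,$$

where $\#$ is the Weyl product in $\rho$. We require $e_0=g$, $\lambda_0=q$, and $e_j\perp g$ for $j\ge1$. At order $j$ the equation prescribes $L_0e_j-\lambda_jg$ in terms of $e_0,\dots,e_{j-1}$. It therefore determines $\lambda_j$, and determines $e_j$ as a finite combination of Hermite functions with smooth coefficients.

Parity gives $\lambda_1=0$. Since $e_0$ is independent of $\rho$,

$$\lambda_2=\langle L_2g,g\rangle-\langle L_0^{-1}L_1g,L_1g\rangle,\qquad\text{so}\qquad\operatorname{Im}\lambda_2=-s.$$

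Given $N$, truncate both series at $j=2N+1$ and cut them off near $\rho_0$. Call their quantizations $T$ and $Q$. Let $\chi(\rho)$ equal $1$ near $\rho_0$ and have much smaller support. Then

$$\tilde LT\chi^wu=g\otimes Q\chi^wu+O(h^{N+1})\|u\|$$

in $L^2$. By orthogonality, $\|T\chi^wu\|\ge\|\chi^wu\|-O(h^\infty)\|u\|$.

Proposition 2.1 applies to $Q$. Since $(q,s)$ is obstructed, it supplies functions $u$ satisfying (2.1) with $h\to0$. The functions $UT\chi^wu$ are microlocalized, modulo $O(h^\infty)$, in a compact set lying over an arbitrarily small neighborhood of $0$. Apply a microlocal cutoff and then a spatial cutoff, both equal to $1$ near that set. We obtain test functions $f$ with

$$\|f\|\ge h/2,\qquad\|f\|_{H^k}\le Ch^{-k-1},\qquad\|L^*f\|_{H^k}\le Ch^{N-k-1}.$$

For $N>2k+4$ this contradicts (2.3). □

*Completion of the proof of Theorem 1.2.* Let $n\ge6$, and regard $b,s$ from Lemma 4.1 as functions of $(z,\theta)\in\mathbf H^n$. Put $a=b-n$. Solve $X_1f_1=2s-\partial_ta$ by integration along $X_1$. Then the fields

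$$Z_\lambda=(a+\lambda_1)\partial_t+(f_1+2\lambda_2x_1)X_1$$

give the pairs $(\tau(b+\lambda_1),\,s+\lambda_2)$ in Lemma 6.1.

As in Section 4, every nearby family has a member for which $n+a$, $da$ and $\operatorname{div}Z$ vanish at a common point near $0$. Move that point to $0$ by a left translation. Remark 3.2, the openness of (I) and Proposition 3.3 show that the corresponding pair is obstructed. By Lemma 6.1, this member is not locally solvable there. □

## References

1. M. Christ and G. E. Karadzhov, *Local solvability for a class of partial differential operators with double characteristics*, arXiv:math/9512215.
2. M. Christ, G. E. Karadzhov and D. Müller, *Infinite dimensional families of locally nonsolvable partial differential operators*, arXiv:math/9512218.
3. M. Combescure and D. Robert, *Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow*, Asymptot. Anal. 14 (1997), 377–404.
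4. N. Dencker, *Solvability and limit bicharacteristics*, arXiv:1506.05675.
5. N. Dencker, *Solvability and complex limit bicharacteristics*, arXiv:1612.08680.
6. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, Amer. Math. Soc., 2019.
7. G. B. Folland and E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974), 429–522.
8. M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
9. L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
10. Y. Kannai, *An unsolvable hypoelliptic differential operator*, Israel J. Math. 9 (1971), 306–315.
11. R. B. Melrose, *Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces*, in Spectral and Scattering Theory, Dekker, 1994, 85–130.
12. G. Mendoza and G. Uhlmann, *A necessary condition for local solvability for a class of operators with double characteristics*, J. Funct. Anal. 52 (1983), 252–256.
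13. D. Müller, *Local solvability of linear differential operators with double characteristics I: Necessary conditions*, arXiv:math/0602378.
14. D. Müller and F. Ricci, *Solvability for a class of doubly characteristic differential operators on 2-step nilpotent groups*, Ann. of Math. 143 (1996), 1–49.
15. T. Paul and A. Uribe, *A construction of quasi-modes using coherent states*, Ann. Inst. H. Poincaré Phys. Théor. 59 (1993), 357–381.
16. J. Sjöstrand, *Parametrices for pseudodifferential operators with multiple characteristics*, Ark. Mat. 12 (1974), 85–130.
17. M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
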